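\documentclass[a4paper, 11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Wh}{\mathbb{W}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Le}{\ell}
\newcommand{\Ri}{\mathrm{r}}
\newcommand{\nlr}{\mathfrak{n}_{\ell\mathrm{r}}^{\psi}}
\newcommand{\Zg}{\mathcal{Z}(\mathfrak{g})}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\rightiso}{\stackrel{\sim}{\rightarrow}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
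\numberwithin{equation}{section}

\title{An elementary approach to admissible $D$-modules\\ for bi-Whittaker reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Wh$ be the quantum Toda lattice of a complex connected reductive group $G$. W.-W.\ Li proved that torsion subquotients of admissible $\Wh$-modules vanish after completion. For regular infinitesimal characters, he deduced that the associated $D(G)$-modules are minimal extensions from the open Bruhat cell. We give short proofs of both theorems, which remove the completion from the first and the regularity assumption from the second. The tools are an algebraic form of Shalika's argument with the Casimir element, and a division lemma for differential operators on the open cell. We also reprove the simplicity of Harish-Chandra $\Wh$-modules, under a weaker hypothesis that always holds when $G$ has connected center.
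\end{abstract}

{\scriptsize
\begin{tabular}{ll}
\textbf{MSC (2020)} & Primary 14F10; Secondary 16S32, 17B35 \\
\textbf{Keywords} & quantum Toda lattice, minimal extension, Kazhdan filtration, Casimir element.
\end{tabular}
}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background}
Let $B = TN$ be a Borel subgroup of a complex connected reductive group $G$, and fix a non-degenerate character $\psi$ of $\mathfrak{n}$. Imposing the Whittaker conditions $\xi = \psi(\xi)$ for both left and right translations, one reduces the algebra $D(G)$ of differential operators to the \emph{quantum Toda lattice} $\Wh$, whose structure was studied by Ginzburg \cite{Gin18}. To give a $\Wh$-module $M$ is the same as to give a bi-Whittaker $D(G)$-module $M^\natural$.

Following Li \cite{Li26}, call $M$ \emph{admissible} if it is finitely generated and the center $\Zg$ of $\mathcal{U}(\mathfrak{g})$ acts on it locally finitely. The basic examples are the \emph{Harish-Chandra modules}
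\[ \mathcal{G}_\nu := \Wh/\Wh\mathfrak{m}_\nu, \]
where $\nu$ is a character of $\Zg$ with kernel $\mathfrak{m}_\nu$. They play for Bessel distributions the role that the system of Hotta--Kashiwara \cite{HK84} plays for characters.

This analogy led Li to ask whether $M^\natural$ is the minimal extension of its restriction to the open cell $j: U = Bw_0B \hookrightarrow G$. He proved it for regular infinitesimal characters. In general he obtained a version up to completion along the Kazhdan filtration, and asked whether the completion can be dropped. The purpose of this article is to prove these theorems by simpler means. The proofs also answer both questions affirmatively.

\subsection{Main results and idea of proofs}
Let $d \in \CC[G]^{N \times N}$ be a function whose zero set is $G \smallsetminus U$, and put $\mathcal{S} = d^{\Z_{\geq 0}} \subset \Wh$. A module is \emph{of $\mathcal{S}$-torsion} if each of its elements is killed by a power of $d$. Given a good filtration on $M$, we write $\widehat{M}$ for the completion and $\gr M$ for the graded module.

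\begin{theorem}[= Theorem \ref{prop:torsion}]\label{prop:A}
If $M$ is an admissible $\Wh$-module, then $d$ acts injectively on every subquotient $R$ of $M$. In particular, $R = 0$ whenever $R$ is of $\mathcal{S}$-torsion.
\end{theorem}

This contains \cite[Theorem 1.1]{Li26}, whose conclusion is that $\widehat{R}$ and $\gr R$ vanish. The proof given there uses Rees algebras and completions for unbounded filtrations, Ginzburg's description of $\gr \Wh$ by the universal centralizer, Gabber's theorem, and results of Kostant \cite{Ko79} on the classical Toda lattice.

We use one commutator instead. On a Whittaker vector, the Casimir equation expresses a certain vector field $\mathsf{e}$ in terms of $\mathcal{U}(\mathfrak{t})$. But $\mathfrak{t}$ is tangent to all Bruhat cells, whereas $\mathsf{e}$ is nowhere tangent to the non-open ones. This idea is Shalika's \cite[Section 2]{Sh74}, who applied it to distributions on real groups. It was extended to spherical spaces by Aizenbud--Gourevitch \cite{AG15}. Our observation is that it works in any $D(G)$-module, hence in subquotients, and that the powers of a single $T$-eigenfunction can replace the transversal order of a distribution.

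\begin{theorem}[= Theorems \ref{prop:decompletion} + \ref{prop:minimal-extension}]\label{prop:B}
Let $M$ be any admissible $\Wh$-module. Every good filtration on $M$ is separating, and
\[ \widehat{M} = 0 \iff \gr M = 0 \iff M = 0. \]
Furthermore, $j^* M^\natural$ is a flat connection, and canonically $M^\natural \rightiso j_{!*}(j^* M^\natural)$.
\end{theorem}

Let $\mathrm{W}$ be the Weyl group and $\Phi$ the set of roots. Put
\[ \mathrm{W}_{\mathrm{aff}} := \mathrm{W} \ltimes \Z\Phi \;\subset\; \widetilde{\mathrm{W}} := \mathrm{W} \ltimes \mathbf{X}^*(T). \]
Represent $\nu$ by $\dot{\nu} \in \mathfrak{t}^*$ through Harish-Chandra's isomorphism, and call $\nu$ \emph{regular} if $\Stab_{\widetilde{\mathrm{W}}}(\dot{\nu})$ is trivial. For regular infinitesimal characters, Theorem \ref{prop:B} is \cite[Theorem 1.5]{Li26}. It is deduced there from the simplicity of $\mathcal{G}_\nu$, which rests on the identification of $\Wh$ with a spherical nil-DAHA, an Ore localization and a Morita equivalence.

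For Theorem \ref{prop:B} we repeat the standard proof that $j^* M^\natural$ is a connection (cf.\ \cite[Section 6.2]{Li26}), keeping track of Kazhdan degrees. Apart from the equivalence $M \leftrightarrow M^\natural$, which is part of the statement, the proofs of Theorems \ref{prop:A} and \ref{prop:B} use only textbook facts on reductive groups and $D$-modules.

Simplicity is therefore no longer needed. We nevertheless recover it, in a form that contains \cite[Theorem 1.4]{Li26}.

\begin{theorem}[= Theorem \ref{prop:simplicity}]\label{prop:C}
If $\Stab_{\widetilde{\mathrm{W}}}(\dot{\nu}) \subset \mathrm{W}_{\mathrm{aff}}$, then $\mathcal{G}_\nu$ is simple. This applies to all regular $\nu$, and to all $\nu$ when the center of $G$ is connected.
\end{theorem}

The additional inputs here are three classical results of Kostant, all of which are also used in \cite{Li26}. Li notes that his simplicity theorem should also follow from the categorical equivalences of Lonergan \cite{Lo18} and Ginzburg \cite{Gin18}, and the same is likely true of Theorem \ref{prop:C}. The results of \cite{Li26} on the completed ring $\widehat{\Wh}$ and its modules are neither used nor reproved here.

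\subsection{Outline of this article}
Section \ref{sec:setup} fixes the notation and records a lemma on Bruhat cells. Theorems \ref{prop:A}, \ref{prop:B} and \ref{prop:C} are proved in Sections \ref{sec:torsion}, \ref{sec:decompletion} and \ref{sec:HC}, respectively. No result of \cite{Li26} is assumed.

\subsection{Conventions}
We work over $\CC$, and modules are left modules. Filtrations are increasing, exhaustive and indexed by $\Z$. A filtration is \emph{separating} if its terms have zero intersection. The center of $G$ is $Z_G$, and $\dot{w} \in G$ is a representative of $w \in \mathrm{W}$.

For a $D(G)$-module $L$ we have $j^* L = L[d^{-1}]$. We write $L_g$ for the stalk at $g \in G$. The support $\Supp(v)$ of $v \in L$ is the zero set of its annihilator in $\CC[G]$, that is, the set of $g$ such that $v \neq 0$ in $L_g$. A \emph{flat connection} on $U$ is a $D(U)$-module that is finitely generated over $\CC[U]$. Such a module is projective over $\CC[U]$ by \cite[Theorem 1.4.10]{HTT08}.

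\section{Bi-Whittaker reduction}\label{sec:setup}
\subsection{Quantum Toda lattices}
The normalizations are those of \cite{Gin18, Li26}. Identify $\mathfrak{g}^*$ with $\mathfrak{g}$ by a non-degenerate invariant symmetric form $(\cdot, \cdot)$. Let $(\mathsf{e}, \mathsf{h}, \mathsf{f}) \in \mathfrak{n}^- \times \mathfrak{t} \times \mathfrak{n}$ be a principal $\mathfrak{sl}(2)$-triple with $\psi = (\mathsf{e}, \cdot)|_{\mathfrak{n}}$. Thus $\alpha(\mathsf{h}) = -2$ for every simple root $\alpha$. Choose root vectors with $(E_\alpha, E_{-\alpha}) = 1$. Then $\mathsf{e}$ and the Casimir element $\Omega \in \Zg$ take the form
\begin{equation}\label{eqn:Casimir}
\mathsf{e} = \sum_{\alpha > 0} \psi(E_\alpha) E_{-\alpha}, \qquad
\Omega = \Omega_0 + 2\sum_{\alpha > 0} E_{-\alpha} E_\alpha, \quad \Omega_0 \in \mathcal{U}(\mathfrak{t}).
\end{equation}

For $\xi \in \mathfrak{g}$, let $\xi_\Ri$ and $\xi_\Le$ be the vector fields on $G$ generating the flows $g\exp(t\xi)$ and $\exp(-t\xi)g$. They define two commuting homomorphisms $\mathcal{U}(\mathfrak{g}) \to D(G)$, and $D(G) = \CC[G] \otimes \mathcal{U}(\mathfrak{g})_\Ri$. We embed $\Zg$ by $z \mapsto z_\Ri$. Trivialize the tangent and cotangent bundles by left translation. The values of $\xi_\Ri$ and $\xi_\Le$ at $g$ are then $\xi$ and $-\Ad(g^{-1})\xi$, and their principal symbols at $(g, x) \in G \times \mathfrak{g} = \mathrm{T}^* G$ are
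\begin{equation}\label{eqn:symbols}
\sigma(\xi_\Ri) = (x, \xi), \qquad \sigma(\xi_\Le) = -(\Ad(g)x, \xi).
\end{equation}

Let $\nlr$ be the span of all $\xi_\Le - \psi(\xi)$ and $\xi_\Ri - \psi(\xi)$ with $\xi \in \mathfrak{n}$. Define
\[ \Wh := \left( D(G)/D(G)\nlr \right)^{N \times N}, \qquad M^\natural := \left( D(G)/D(G)\nlr \right) \otimes_{\Wh} M. \]
Skryabin's equivalence, in the form \cite[Proposition 3.1.4]{Gin18}, says that $M \mapsto M^\natural$ is an equivalence from $\Wh$-modules to the $D(G)$-modules on which $\nlr$ is locally nilpotent, and that
\[ M = \{ v \in M^\natural : \nlr v = 0 \}. \]
In particular, the subquotients of $M^\natural$ are the modules $R^\natural$ with $R$ a subquotient of $M$.

\subsection{Bruhat cells}
\begin{lemma}\label{prop:Bruhat}
Let $g \in BwB$.
\begin{enumerate}
\item[(i)] If $w = w_0$, then $\mathfrak{n} \cap \Ad(g^{-1})\mathfrak{n} = 0$.
\item[(ii)] If $w \neq w_0$, then $\mathsf{e}_\Ri$ is not tangent to $BwB$ at $g$.
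\end{enumerate}
\end{lemma}
\begin{proof}
Write $g = b\dot{w}u$ with $b \in B$ and $u \in N$. The tangent space of $BwB$ at $g$ is $\mathfrak{b} + \Ad(g^{-1})\mathfrak{b}$. Its orthogonal complement is
\[ \mathfrak{n} \cap \Ad(g^{-1})\mathfrak{n} = \bigoplus_{\alpha > 0, \; w\alpha > 0} \CC \Ad(u^{-1}) E_\alpha. \]
This gives (i). If $w \neq w_0$, some simple root $\alpha$ occurs in the sum. Since the character $\psi$ is $\Ad(N)$-invariant, $(\mathsf{e}, \Ad(u^{-1})E_\alpha) = \psi(E_\alpha) \neq 0$. This gives (ii).
\end{proof}

\section{Torsion-freeness}\label{sec:torsion}
The following is the algebraic counterpart of the proof of \cite[Proposition 2.10]{Sh74}.

\begin{proposition}\label{prop:Shalika}
Let $L$ be any $D(G)$-module. Suppose that $v \in L \smallsetminus \{0\}$ satisfies $\Omega v \in \CC v$ and $\xi_\Ri v = \psi(\xi)v$ for all $\xi \in \mathfrak{n}$. Then $\Supp(v)$ meets $U$.
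\end{proposition}
\begin{proof}
By \eqref{eqn:Casimir},
\begin{equation}\label{eqn:first-order}
2\mathsf{e}_\Ri v = (\Omega - \Omega_0)_\Ri v \in \mathcal{U}(\mathfrak{t})_\Ri v.
\end{equation}

Let $C$ be a Bruhat cell of maximal dimension among those meeting $\Supp(v)$, and pick $g \in C \cap \Supp(v)$. Suppose that $C \neq U$. The union $X$ of all cells of dimension $\leq \dim C$ is closed and contains $\Supp(v)$, and $C$ is open in $X$. By Lemma \ref{prop:Bruhat} (ii), some $f$ in the ideal of $X$ satisfies $\mathsf{e}_\Ri(f)(g) \neq 0$. This ideal is stable under right translation by $T$, so we may take $f$ to be an eigenfunction, say of weight $\mu$.

We now work in the stalk $L_g$, where $v \neq 0$ and $\mathsf{e}_\Ri(f)$ acts invertibly. As $f$ vanishes on $\Supp(v)$, there is a least $k \geq 1$ with $f^k v = 0$. For $\xi \in \mathfrak{t}$ we have $f^k \xi_\Ri = (\xi_\Ri - k\mu(\xi)) f^k$. Hence $f^k$ kills $\mathcal{U}(\mathfrak{t})_\Ri v$, and so it kills $\mathsf{e}_\Ri v$ by \eqref{eqn:first-order}. Therefore
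\[ 0 = [\mathsf{e}_\Ri, f^k] v = k \, \mathsf{e}_\Ri(f) f^{k-1} v. \]
Thus $f^{k-1} v = 0$, a contradiction.
\end{proof}

\begin{theorem}\label{prop:torsion}
Let $M$ be a $\Wh$-module on which $\Omega$ acts locally finitely, for instance an admissible one. For every subquotient $R$ of $M$, the restriction map $R^\natural \to j^* R^\natural$ is injective. In particular, $d$ acts injectively on $R$, and $R = 0$ if $R$ is of $\mathcal{S}$-torsion.
\end{theorem}
\begin{proof}
The kernel is a $D(G)$-submodule, so it equals $K^\natural$ for some submodule $K \subset R$. If $K \neq 0$, then $K$ contains an eigenvector of $\Omega$. Its support avoids $U$, contrary to Proposition \ref{prop:Shalika}. The last assertions follow because $R \subset R^\natural$ and $d$ is invertible on $U$.
\end{proof}

\section{Decompletion and minimal extensions}\label{sec:decompletion}
\subsection{Kazhdan filtrations}
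Let $D$ stand for $D(G)$ or $D(U)$, with order filtration $D_{\leq \bullet}$. Conjugation by $T$ preserves $U$, and $\mathsf{h}$ is the derivative of a cocharacter of $T$. So $D$ is graded by the eigenspaces $D(s)$ of $[\mathsf{h}_\Le + \mathsf{h}_\Ri, \cdot]$, compatibly with the order. We call $s \in \Z$ the \emph{weight}. The \emph{Kazhdan filtration} is the algebra filtration
\[ \F_p D := \sum_{2k + s \leq p} D_{\leq k}(s). \]
On $\CC[U]$ it induces the filtration by weights $\leq p$, which is separating.

Give $\Wh$ the filtration it inherits as a subquotient of $D(G)$. A filtration on a $\Wh$-module $M$ is \emph{good} if $\F_p M = \sum_i \F_{p - p_i}\Wh \cdot v_i$ for finitely many generators $v_i$ and integers $p_i$. The completion is $\widehat{M} = \varprojlim_p M/\F_p M$.

\subsection{A division lemma}
Let $n = \dim T$. Choose generators $z_1, \ldots, z_n$ of $\Zg$ whose principal symbols generate $\CC[\mathfrak{g}]^G$. Given non-constant monic polynomials $b_1, \ldots, b_n$, let $Q_1, \ldots, Q_m$ denote the $m = \dim G$ operators
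\begin{equation}\label{eqn:Q}
(E_\alpha)_\Ri - \psi(E_\alpha), \quad (E_\alpha)_\Le - \psi(E_\alpha) \quad (\alpha > 0), \qquad b_1(z_1), \ldots, b_n(z_n).
\end{equation}
Let $k_i$ be the order of $Q_i$. Its principal symbol $\sigma(Q_i)$ has a single weight $s_i$, and
\begin{equation}\label{eqn:Q-degree}
Q_i \in \F_{2k_i + s_i} D(G).
\end{equation}
Indeed, $\Zg$ has weight zero, and the constant $\psi(E_\alpha)$ vanishes unless $\alpha$ is simple, in which case $2k_i + s_i = 0$.

\begin{lemma}\label{prop:division}
There are finitely many $P_a \in D(U)$ and an integer $c$ such that, for all $p \in \Z$,
\[ \F_p D(U) \subset \sum_a \F_{p+c}\CC[U] \cdot P_a + \sum_i D(U) Q_i. \]
\end{lemma}
\begin{proof}
Let $(g, x)$ be a common zero of the $\sigma(Q_i)$. By \eqref{eqn:symbols}, both $x$ and $\Ad(g)x$ lie in $\mathfrak{n}^\perp = \mathfrak{b}$. Both are nilpotent, since $\sigma(z_1), \ldots, \sigma(z_n)$ vanish at $x$, so both lie in $\mathfrak{n}$. If $g \in U$, then $x = 0$ by Lemma \ref{prop:Bruhat} (i). By the Nullstellensatz, there is $k_0$ such that the ideal of $\CC[\mathrm{T}^* U]$ generated by the $\sigma(Q_i)$ contains all symbols of order $> k_0$.

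Let $P \in \F_p D(U)$ have weight $s$ and order $k > k_0$, so that $2k + s \leq p$. Taking bihomogeneous components, we can write $\sigma(P) = \sum_i \sigma(A_i)\sigma(Q_i)$, where each $A_i \in D(U)$ is zero or has order $k - k_i$ and weight $s - s_i$. Then $P - \sum_i A_i Q_i$ has order $< k$, and it still lies in $\F_p D(U)$ by \eqref{eqn:Q-degree}. The same holds for each of its weight components. By induction on the order,
\[ \F_p D(U) \subset \left( \F_p D(U) \cap D(U)_{\leq k_0} \right) + \sum_i D(U) Q_i. \]

Take for $(P_a)$ a basis of weight vectors of $\mathcal{U}(\mathfrak{g})_\Ri \cap D(U)_{\leq k_0}$, and choose $c$ so that their weights are $\geq -c$. The $P_a$ form a $\CC[U]$-basis of $D(U)_{\leq k_0}$. An element of $\F_p D(U) \cap D(U)_{\leq k_0}$ involves only weights $\leq p$, so its coefficients in this basis involve only weights $\leq p + c$.
\end{proof}

\subsection{Admissible modules}
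\begin{proposition}\label{prop:separation}
Let $M$ be an admissible $\Wh$-module, generated by a finite-dimensional subspace $M_0$. Then $j^* M^\natural$ is a flat connection, and
\[ \bigcap_p \F_p D(G) \cdot M_0 = 0 \quad \text{in } M^\natural. \]
\end{proposition}
\begin{proof}
Put $E := j^* M^\natural$. By Theorem \ref{prop:torsion} we may regard $M^\natural$ as a subspace of $E = D(U)M_0$. Admissibility allows us to choose $b_1, \ldots, b_n$ so that the operators \eqref{eqn:Q} kill $M_0$. Let $M_1 := \sum_a P_a M_0$, which is finite-dimensional. Lemma \ref{prop:division} gives
\[ \F_p D(U) \cdot M_0 \subset \F_{p+c}\CC[U] \cdot M_1. \]
Taking the union over $p$, we see that $M_1$ generates $E$ over $\CC[U]$. So $E$ is a flat connection.

Let $\phi: E \to \CC[U]$ be $\CC[U]$-linear, and choose $c'$ with $\phi(M_1) \subset \F_{c'}\CC[U]$. Then $\phi$ maps the intersection in the statement into $\bigcap_p \F_{p+c+c'}\CC[U] = 0$. As $E$ is projective, such maps $\phi$ separate its elements.
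\end{proof}

\begin{theorem}\label{prop:decompletion}
Every good filtration on an admissible $\Wh$-module $M$ is separating. Consequently, $\widehat{M} = 0 \iff \gr M = 0 \iff M = 0$.
\end{theorem}
\begin{proof}
Let $M_0$ be spanned by the generators that define the filtration. For some constant $c$ we have $\F_p M \subset \F_{p+c} D(G) \cdot M_0$ for all $p$. So $\bigcap_p \F_p M = 0$ by Proposition \ref{prop:separation}. Hence $M$ embeds in $\widehat{M}$, and every nonzero element of $M$ has a nonzero symbol in $\gr M$.
\end{proof}

Recall from \cite[Section 3.4]{HTT08} that the minimal extension $j_{!*}E$ of a flat connection $E$ is the image of $j_! E \to j_* E$. It restricts to $E$ on $U$. By the adjunction between $j_!$ and $j^*$, it has no nonzero quotient supported off $U$.

\begin{theorem}\label{prop:minimal-extension}
For every admissible $\Wh$-module $M$, the restriction $E := j^* M^\natural$ is a flat connection, and the natural map $M^\natural \to j_* E$ is an isomorphism onto $j_{!*}E$.
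\end{theorem}
\begin{proof}
The first assertion is in Proposition \ref{prop:separation}. By Theorem \ref{prop:torsion}, $M^\natural$ embeds in $j_* E$ and has no nonzero quotient supported off $U$. The submodule $K := M^\natural \cap j_{!*}E$ restricts to $E$. Thus $M^\natural/K$ and $j_{!*}E/K$ are supported off $U$, and both must vanish.
\end{proof}

\section{Harish-Chandra modules}\label{sec:HC}
Fix $\nu$, and take $b_i(z_i) = z_i - \nu(z_i)$ in \eqref{eqn:Q}. Then
\[ \mathcal{G}_\nu^\natural = D(G)/I, \qquad I := \sum_{i=1}^m D(G) Q_i. \]
The center $Z_G$ acts on $D(G)$ by translation. This action preserves $\F_\bullet D(G)$ and fixes every $Q_i$.

\subsection{Review of results of Kostant}
We shall use the following facts.
\begin{enumerate}
\item[(K1)] Let $Y$ be a $\mathfrak{g}$-module with infinitesimal character $\nu$, and $V$ a finite-dimensional $G$-module. Then $\Zg$ acts locally finitely on $V \otimes Y$, and each of its eigenvalues is represented by $\dot{\nu} + \mu$ for some $T$-weight $\mu$ of $V$. See \cite{Ko75} or \cite[Theorem 7.133]{KV95}.
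\item[(K2)] Let $\mathscr{S} = \mathsf{e} + \ker(\operatorname{ad}\mathsf{f})$. The adjoint action $N \times \mathscr{S} \to \mathsf{e} + \mathfrak{b}$ and the map $(\sigma(z_1), \ldots, \sigma(z_n)): \mathscr{S} \to \CC^n$ are isomorphisms of varieties. See \cite{Ko63, Ko78}.
\item[(K3)] The centralizer $G_{\mathsf{e}}$ has dimension $n$, and $G_{\mathsf{e}}/Z_G$ is connected. See \cite{Ko63} or \cite[Proposition 2.4]{Ko79}.
\end{enumerate}

\subsection{Three lemmas}
The first lemma applies (K1) in the same way as \cite[Sections 6.2 and 6.5]{Li26}.

\begin{lemma}\label{prop:center}
The module $\mathcal{G}_\nu$ is admissible. If $\Stab_{\widetilde{\mathrm{W}}}(\dot{\nu}) \subset \mathrm{W}_{\mathrm{aff}}$, then every left ideal $J \supset I$ of $D(G)$ is $Z_G$-stable.
\end{lemma}
\begin{proof}
The characters $\chi$ of $Z_G$ are the cosets of $\Z\Phi$ in $\mathbf{X}^*(T)$. Decompose $D(G)/I = \bigoplus_\chi L_\chi$ accordingly. We have $L_\chi = \CC[G]_\chi \cdot Y$, where $Y$ is the image of $\mathcal{U}(\mathfrak{g})_\Ri$. As a $\mathfrak{g}_\Ri$-module, $L_\chi$ is thus a sum of quotients of modules $V \otimes Y$, with $V \subset \CC[G]_\chi$ finite-dimensional. By (K1), $\Zg$ acts locally finitely on $L_\chi$, with eigenvalues represented in $\dot{\nu} + \chi$. In particular $\mathcal{G}_\nu$ is admissible.

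Suppose that $w(\dot{\nu} + \mu) = \dot{\nu} + \mu'$ with $w \in \mathrm{W}$ and $\mu, \mu' \in \mathbf{X}^*(T)$. The hypothesis gives $w\mu - \mu' \in \Z\Phi$, hence $\mu - \mu' \in \Z\Phi$. So distinct $L_\chi$ have no eigenvalue of $\Zg$ in common. It follows that $J/I$ is the sum of its intersections with the $L_\chi$.
\end{proof}

\begin{lemma}\label{prop:nonzero}
The fiber of $\mathcal{G}_\nu^\natural$ at $\dot{w}_0$ has dimension $|\mathrm{W}|$. In particular $\mathcal{G}_\nu \neq 0$.
\end{lemma}
\begin{proof}
The fiber of $D(G) = \CC[G] \otimes \mathcal{U}(\mathfrak{g})_\Ri$ is $\mathcal{U}(\mathfrak{g})$. For $P \in \mathcal{U}(\mathfrak{g})$ and $\xi \in \mathfrak{n}$, the operator $P_\Ri \xi_\Le = \xi_\Le P_\Ri$ has image $-(\Ad(\dot{w}_0^{-1})\xi) P$ there. So the fiber of $D(G)/I$ is $H/\mathfrak{m}_\nu H$, where
\[ H := \CC_{\psi'} \otimes_{\mathcal{U}(\mathfrak{n}^-)} \mathcal{U}(\mathfrak{g}) \otimes_{\mathcal{U}(\mathfrak{n})} \CC_\psi, \qquad \psi' := -\psi \circ \Ad(\dot{w}_0). \]
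For the PBW filtration we have $\gr H = \Sym(\mathfrak{g}/(\mathfrak{n}^- + \mathfrak{n})) = \Sym(\mathfrak{t})$. By Chevalley's theorems, this is free of rank $|\mathrm{W}|$ over $\gr \Zg \simeq \Sym(\mathfrak{t})^{\mathrm{W}}$. Hence $H$ is free of rank $|\mathrm{W}|$ over $\Zg$.
\end{proof}

From now on $\gr$ refers to the Kazhdan filtration. We have $\gr D(G) = \CC[\mathrm{T}^* G]$, where symbols of order $k$ and weight $s$ are placed in degree $2k + s$. Commutators satisfy $[\F_p, \F_q] \subset \F_{p+q-2}$ and induce the usual Poisson bracket. The classes $\overline{Q}_i \in \gr_{2k_i + s_i} D(G)$ of the $Q_i$ are the functions
\[ (x - \mathsf{e}, E_\alpha), \quad (-\Ad(g)x - \mathsf{e}, E_\alpha) \quad (\alpha > 0), \qquad \sigma(z_1)(x), \ldots, \sigma(z_n)(x). \]
Let $\Lambda \subset \mathrm{T}^* G$ be the subscheme they define. The next computation is that of \cite[Section 2.2]{Gin18}, restricted to one fiber.

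\begin{lemma}\label{prop:Lambda}
The scheme $\Lambda$ is smooth of pure dimension $m = \dim G$, and $Z_G$ permutes its components transitively.
\end{lemma}
\begin{proof}
Let $O \subset \mathsf{e} + \mathfrak{b}$ be the subscheme on which $\sigma(z_1), \ldots, \sigma(z_n)$ vanish. By (K2), $u \mapsto \Ad(u)\mathsf{e}$ is an isomorphism $N \rightiso O$. Since the $\sigma(z_i)$ are homogeneous and invariant, $\Lambda$ is defined by the conditions $x \in O$ and $-\Ad(g)x \in O$. Let $G' := \{ g : \Ad(g)\mathsf{e} = -\mathsf{e} \}$, which is the coset $\exp(\pi\sqrt{-1}\,\mathsf{h}/2) G_{\mathsf{e}}$. We obtain an isomorphism
\[ N \times G' \times N \rightiso \Lambda, \qquad (u_1, g, u_2) \mapsto (u_1 g u_2^{-1}, \Ad(u_2)\mathsf{e}), \]
and both assertions follow from (K3).
\end{proof}

\subsection{Simplicity}
\begin{theorem}\label{prop:simplicity}
If $\Stab_{\widetilde{\mathrm{W}}}(\dot{\nu}) \subset \mathrm{W}_{\mathrm{aff}}$, then the $\Wh$-module $\mathcal{G}_\nu$ is simple.
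\end{theorem}
\begin{proof}
By Lemma \ref{prop:nonzero}, it suffices to show that any proper left ideal $J \supset I$ equals $I$. Both $D(G)/I$ and $D(G)/J$ correspond to admissible $\Wh$-modules generated by the class of $1$. Proposition \ref{prop:separation} therefore gives
\begin{equation}\label{eqn:closed}
\bigcap_p \left( I + \F_p D(G) \right) = I, \qquad \bigcap_p \left( J + \F_p D(G) \right) = J.
\end{equation}

Let $X \subset \Lambda$ be the zero set of the ideal $\gr J$. If $X$ were empty, then $\gr J = \gr D(G)$, so that $J + \F_p D(G) = D(G)$ for all $p$. This contradicts \eqref{eqn:closed}, so $X \neq \varnothing$.

A left ideal is closed under commutators. Hence the Hamiltonian vector fields $\{\overline{Q}_i, \cdot\}$ preserve $\gr J$. In characteristic zero they also preserve its radical, so they are tangent to $X$. These $m$ vector fields are linearly independent at each point of $\Lambda$, because the $m$ functions $\overline{Q}_i$ define a smooth subscheme of codimension $m$ (Lemma \ref{prop:Lambda}). Looking at a smooth point of $X$, we get $\dim X \geq m$. Thus $X$ contains a component of $\Lambda$. It is $Z_G$-stable by Lemma \ref{prop:center}, so $X = \Lambda$.

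As $\Lambda$ is reduced, $\gr J \subset (\overline{Q}_1, \ldots, \overline{Q}_m) \subset \gr I$. Therefore $J \subset I + \F_p D(G)$ for every $p$, and $J = I$ by \eqref{eqn:closed}.
\end{proof}

\begin{remark}
The stabilizer of $\dot{\nu}$ injects into $\mathrm{W}$, so it is finite. If $Z_G$ is connected, then $\widetilde{\mathrm{W}}/\mathrm{W}_{\mathrm{aff}} \simeq \mathbf{X}^*(Z_G)$ is torsion-free, and the hypothesis of Theorem \ref{prop:simplicity} holds for every $\nu$. This gives the last assertion of Theorem \ref{prop:C}.
\end{remark}

\end{document}
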